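\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title[Quantitative hydrodynamics for the Borodin-Ferrari dynamics]
{Quantitative hydrodynamic limit for the Borodin-Ferrari dynamics with degenerate initial profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Borodin-Ferrari dynamics is a $(2+1)$-dimensional growth model in the
Anisotropic KPZ class. Lerouvillois and Toninelli proved that its rescaled
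height converges to the viscosity solution of a non-convex Hamilton-Jacobi
equation, provided the initial inter-particle distances are bounded and the
initial slope stays away from the singularity of the Hamiltonian. We remove
both hypotheses and obtain a rate. All slopes are allowed, including
macroscopic regions without particles. The only assumption is a uniform form of
the spacing condition at $-\infty$ under which the process is defined. At scale
$L$ the error is $O((\log L/L)^{1/3})$, before and after shocks and
simultaneously for all initial conditions, and an error $\delta$ above this
threshold has probability at most $\exp(-c\delta^3L)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the law of large numbers for the Borodin-Ferrari dynamics
\cite{BF}, a Markov evolution of interlaced particles in the plane that can be
read as a growth model of the Anisotropic KPZ class. Under hyperbolic scaling,
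its height function is governed by the equation
\begin{equation}\label{eq:HJ}
\partial_t u+v(\nabla u)=0 .
\end{equation}
The speed $v$ is an explicit function on a triangle of slopes, and is neither
convex nor concave. On one side of the triangle the particle density vanishes
and $v$ blows up.

Borodin and Ferrari computed the limit shape for one integrable initial
condition. Toninelli \cite{T} constructed the stationary states; see
\cite{CF,CFT} for their speed and for a logarithmic bound on their variance.
Legras and Toninelli \cite{LeT} derived \eqref{eq:HJ} before shocks appear, and
for convex data. The most general result we know of is that of Lerouvillois and
Toninelli \cite[Theorem 2.1]{LT}. It gives almost sure convergence to the
viscosity solution at all times, under two hypotheses: the initial distances
between consecutive particles are bounded by a constant $M$, and the initial
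slope satisfies $\rho_1+\rho_2\le 1-1/M$. The proof rests on compactness, in the
spirit of Rezakhanlou \cite{R}, and yields no rate. Related models were treated
by similar methods in \cite{Z,L}.

We improve the theorem of \cite{LT} in two respects.
\begin{itemize}
\item \emph{Both hypotheses are removed.} Gaps can be of macroscopic size and
the slope can take any value in the closed triangle. We only ask that the
rescaled number of particles within distance $r$ to the left of the origin grow
faster than $\sqrt r$. If it merely grows like a large multiple of $\sqrt r$,
the process can explode. In a quadrant with frozen boundary no assumption is
needed.
\item \emph{The convergence is quantitative.} The error is
$O((\log L/L)^{1/3})$ in the local uniform norm, with exponential tails, and one
event works for all initial conditions. As far as we know, no rate was available
for general initial data, even under the hypotheses of \cite{LT}.
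\end{itemize}
We do not claim that the exponent $1/3$ is optimal.

The proof has three ingredients. The first is a min-max recursion for the
height. It gives a comparison principle on space-time boxes, which is a variant
of the space-time locality of \cite[Proposition 3.5]{LT}. Combined with a count
of increasing chains of Poisson points, as in Sepp\"al\"ainen's work on the
Hammersley process \cite{S} and in \cite{LeT}, it also reduces the plane to a
quadrant. The second is a stationary version of the dynamics on a long cylinder,
driven by non-colliding walks on one boundary. Its height is logarithmically
close to a plane, \emph{uniformly for slopes polynomially close to the boundary
of the triangle}. The construction belongs to the family of intertwined chains
of \cite{BF} and, on the circle, of \cite{MOW}. The idea of controlling the
height through a spatial average is taken from \cite{T}. The third ingredient is
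a doubling of variables, as in the error estimates of \cite{CL,CDI,ACS}; the
exponent $1/3$ arises as in \cite{CDI}. Here the Hamiltonian is singular and
solutions need not be Lipschitz in time. We double the variable $\sqrt t$ rather
than $t$. This shifts the \emph{inverse} speed by a constant, which a small tilt
of the slope absorbs however large the speed is.

{\bf Organization of the article.} Section \ref{sec:model} defines the model and
states the results. Section \ref{sec:micro} contains the recursion and the
reduction to a quadrant. The dynamics is compared with planes in Section
\ref{sec:planes}, and the theorems are proven in Section \ref{sec:limit}. The
doubling of variables is carried out in the Appendix.

\section{The model and the main result}\label{sec:model}

\subsection{The Borodin-Ferrari dynamics}

Particles occupy the sites of infinitely many horizontal copies of $\Z$, each
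shifted by $1/2$ with respect to the next. The particles of neighboring lines
interlace. Every site carries an independent Poisson clock of rate one. When the
clock of an empty site rings, the nearest particle to its right jumps there,
unless this breaks the interlacement. We work throughout with the equivalent
description by heights, in the coordinates of \cite{LeT,LT}.

\subsection{Height function}\label{sec:height}

Let $e_1,e_2$ be the basis vectors of $\Z^2$ and $\be=e_1+e_2$. Inequalities
between vectors are meant coordinatewise; $|\cdot|$ is the sup norm and
$\|\cdot\|$ the Euclidean norm. Let $\cH$ be the set of \emph{height functions},
that is, of $h:\Z^2\to\Z$ whose increments along $e_1$, $e_2$ and $\be$ belong
to $\{0,1\}$. The particle lines are the diagonals $x+\Z\be$, with $-\be$
pointing to the left. There is a particle between $y-\be$ and $y$ if and only if
$h(y)=h(y-\be)$. We attach the clock of this position to $y$, and write
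$W\subset\Z^2\times(0,\infty)$ for the set of all rings. Almost surely no two
rings are simultaneous, and we always assume this.

Say that $y$ is \emph{active} if $h(y-e_1)=h(y-e_2)=h(y)-1$. A ring at an
inactive site has no effect. A ring at an active site $y$ lowers $h$ by one on
the (possibly infinite) segment
\begin{equation}\label{eq:segment}
\{y+k\be:\ k\ge0,\ h(y+k\be)=h(y)+k\},
\end{equation}
which extends up to the first particle to the right of $y$.

This is the particle rule. Indeed, lowering $h$ on a diagonal segment with first
site $y$ gives a height function exactly when every site $x$ of the segment is
active and satisfies $h(x+e_1)=h(x+e_2)=h(x)$, when $h(y-\be)=h(y)-1$, and when
$h(z+\be)=h(z)$ at the last site $z$, if there is one. If $x$ is active, then
$h(x-\be)=h(x)-1$ and $h(x+e_1)\le h(x-e_2)+1=h(x)$, and likewise
$h(x+e_2)=h(x)$. Consequently $x+\be$ is active if and only if
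$h(x+\be)=h(x)+1$. So a segment with first site $y$ can be lowered if and only
if $y$ is active, and it is then \eqref{eq:segment}.

For an integer $N\ge0$, let $H^N(x,t)$ be the height obtained from $h\in\cH$
using only the clocks at sites with $y_1,y_2>-N$. It depends on the finitely
many clocks with $y\le x$, so it is well defined. We will see that $H^N$ is
non-increasing in $N$, and we set
\[
H(x,t)=\lim_{N\to\infty}H^N(x,t)\in\Z\cup\{-\infty\}.
\]
This is the process of \cite{LeT,LT}: the graphical construction of
\cite[Section 2.3]{LeT} is an infimum over finite sets of rings, and is thus the
limit of the same cut-offs.

We extend height functions to $\R^2$ by linear interpolation on the triangles
$\{x,x+e_i,x+\be\}$, and rescale them by setting
\[
h_L(x)=\tfrac1L h(Lx),\qquad H_L(x,t)=\tfrac1LH(Lx,Lt),\qquad
H^N_L(x,t)=\tfrac1LH^N(Lx,Lt).
\]

\subsection{Slopes and speed}

Let $\T=\{\rho\in\R^2:\rho\ge0,\ \rho_1+\rho_2<1\}$, with interior $\T^\circ$
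and closure $\overline\T$. For $\kappa>0$ let
\[
\T(\kappa)=\{\rho:\ \min(\rho_1,\rho_2,1-\rho_1-\rho_2)\ge\kappa\}.
\]
Denote by $\bar\cH$ the set of Lipschitz functions $f:\R^2\to\R$ with
$\nabla f\in\overline\T$ almost everywhere. They are non-decreasing in each
coordinate and $1$-Lipschitz for $|\cdot|$. Every $h_L$ is in $\bar\cH$.
Conversely, $\lfloor Lf(\cdot/L)\rfloor\in\cH$ for $f\in\bar\cH$, and we call
this the \emph{discretization} of $f$.

The speed is
\[
v(\rho)=\frac{\sin(\pi\rho_1)\sin(\pi\rho_2)}{\pi\sin(\pi(\rho_1+\rho_2))},
\qquad\rho\in\T,
\]
with $v(0)=0$, and we write $P_\rho(x,t)=\rho\cdot x-v(\rho)t$. We will use two
inequalities:
\begin{gather}
v(\rho)\le(1-\rho_1-\rho_2)^{-1},\label{eq:v1}\\
\frac1{v(\rho)}-\frac1{v(\rho+\theta\be)}\ge2\pi^2\theta
\qquad\text{if }\theta\ge0\text{ and }\rho,\rho+\theta\be\in\T^\circ.\label{eq:v2}
\end{gather}
For the first, use $\sin(\pi\rho_1)\le\sin(\pi(\rho_1+\rho_2))$ if
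$\rho_1+\rho_2\le1/2$, and $\sin(\pi(\rho_1+\rho_2))\ge2(1-\rho_1-\rho_2)$
otherwise. The second follows by differentiating
$1/v=\pi\cot(\pi\rho_1)+\pi\cot(\pi\rho_2)$.

Let $v_*$ and $v^*$ be the lower and upper semicontinuous envelopes of $v$ on
$\overline\T$. They equal $v$ on $\T$. On the side $\rho_1+\rho_2=1$ both are
$+\infty$, except that $v_*(e_1)=v_*(e_2)=0$. As usual for discontinuous
Hamiltonians \cite{I}, the envelopes define the viscosity solutions.

\begin{defi}\label{def:visc}
A \emph{profile} is a continuous function $w(x,t)$, non-increasing in $t$, such
that each $w(\cdot,t)$ is the restriction of an element of $\bar\cH$. It is a
\emph{subsolution} if $\partial_t\varphi+v_*(\nabla\varphi)\le0$ at every
interior local maximum of $w-\varphi$ with $\varphi$ smooth. It is a
\emph{supersolution} if $\partial_t\varphi+v^*(\nabla\varphi)\ge0$ at every
interior local minimum. It is a \emph{solution} if it is both.
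\end{defi}

At such extrema one automatically has $\nabla\varphi\in\overline\T$ and
$\partial_t\varphi\le0$.

\subsection{The hydrodynamic limit}

For $f\in\bar\cH$ and $r\ge0$ define the non-decreasing function
\[
n_f(r)=r-f(0)+f(-r\be).
\]
For $h\in\cH$, the integer $n_h(m)$ counts the particles on the $m$ positions to
the left of the origin. We call $f$ \emph{tempered} if $n_f(r)/\sqrt r\to\infty$
as $r\to\infty$. For height functions this is the spacing condition that defines
the state space in \cite{LeT,LT}. A profile is tempered if it is tempered at
each time. Given a function $\omega$ with $\omega(r)\to\infty$, let
\[
\mathcal F_\omega=\{f\in\bar\cH:\ n_f(r)\ge\omega(r)\sqrt r\ \text{ for all }r\ge1\}.
\]

\begin{theorem}\label{th:main}
{\rm(i)} For every tempered $f\in\bar\cH$, equation \eqref{eq:HJ} has exactly
one tempered solution $u$ on $\R^2\times[0,\infty)$ with $u(\cdot,0)=f$.

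{\rm(ii)} Given $\omega$ and $R>0$, there are $R',C,c>0$ with the following
property. Let $L\ge2$ be an integer and $C(\log L/L)^{1/3}\le\delta\le1$. With
probability at least $1-\exp(-c\delta^3L)$, for all $f\in\mathcal F_\omega$ and
all $h\in\cH$ with $h_L\in\mathcal F_\omega$,
\begin{equation}\label{eq:main}
\sup_{|x|\le R,\ t\le R}|H_L(x,t)-u(x,t)|\le\sup_{|x|\le R'}|h_L(x)-f(x)|+\delta .
\end{equation}
\end{theorem}

The Borel-Cantelli lemma gives the following consequence.

\begin{coro}\label{cor:as}
Let $h^{(L)}\in\cH$ be initial conditions such that the functions
$f_L=L^{-1}h^{(L)}(L\,\cdot)$ belong to some $\mathcal F_\omega$ and converge
locally uniformly to $f$. Then, almost surely, for every $R$,
\[
\sup_{|x|\le R,\ t\le R}|H_L-u|\le\sup_{|x|\le R'}|f_L-f|
+O\big((\log L/L)^{1/3}\big)\underset{L\to\infty}{\longrightarrow}0 .
\]
\end{coro}

\begin{rem}
If all inter-particle distances are at most $M$, then $n_{f_L}(r)\ge r/M-1$, and
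one can take $\omega(r)=\sqrt r/M-1$. The solution considered in \cite{LT} keeps
its slopes in $\{\rho_1+\rho_2\le1-1/M\}$, so it is a tempered solution in our
sense. Hence Corollary \ref{cor:as} contains \cite[Theorem 2.1]{LT}. It also
applies to the discretizations of any tempered $f$, for which $|f_L-f|\le2/L$.
\end{rem}

\begin{rem}
It is observed in \cite[Remark 2]{LT} that the hydrodynamic limit can fail for
affine $f$ with $\rho_1+\rho_2=1$. These profiles have $n_f\equiv0$. Theorem
\ref{th:main} shows that the failure comes from the lack of particles at
$-\infty$, and not from the singular slope itself. Proposition
\ref{prop:explosion} shows that $\omega$ cannot be replaced by a constant,
however large.
\end{rem}

We deduce Theorem \ref{th:main} from a statement in the quadrant
$Q=[0,\infty)^2$, which holds for all initial data. It covers, for instance,
$f(x)=\min(x_1,x_2)$, the packed initial condition of \cite{BF}.

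\begin{theorem}\label{th:quadrant}
For every $f\in\bar\cH$ there is exactly one solution $u^0$ on
$Q\times[0,\infty)$ such that $u^0(x,t)=f(x)$ whenever $x_1x_2t=0$. There are
absolute constants $C,c>0$ such that, for $L\ge2$ and
$C(\log L/L)^{1/3}\le\delta\le1$, with probability at least
$1-\exp(-c\delta^3L)$, for all $f\in\bar\cH$ and all $h\in\cH$,
\[
\sup_{[0,1]^2\times[0,1]}|H^0_L-u^0|\le\sup_{[0,1]^2}|h_L-f|+\delta .
\]
\end{theorem}

\section{Properties of the microscopic dynamics}\label{sec:micro}

\subsection{A recursion and a comparison principle}

\begin{lem}\label{lem:rec}
At every site $x$ with $x_1,x_2>-N$, the function $F=H^N$ satisfies, for all
$0\le t'\le t$,
\begin{equation}\label{eq:rec}
F(x,t)=\min\Big\{F(x,t'),\ F(x-\be,t)+1,\
\min_{\substack{s\in(t',t]\\(x,s)\in W}}\ \max_{i=1,2}F(x-e_i,s)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Right after a ring $(x,s)$ we have $F(x,s)=\max_iF(x-e_i,s)$, whether or not $x$
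was active. Since $F$ is a height function and is non-increasing in time, this
proves ``$\le$''. Conversely, suppose that $F(x,t)<F(x,t')$, and let $s\le t$ be
the last time at which $x$ was lowered. If $x$ was the first site of the lowered
segment, then $(x,s)\in W$ and $F(x,t)=\max_iF(x-e_i,s)$. Otherwise $x-\be$ was
in the segment too, and $F(x,t)=F(x-\be,s)+1\ge F(x-\be,t)+1$.
\end{proof}

A \emph{box} is a set $B=\{y:x'\le y\le x\}\times[t',t]$, with $y$ ranging over
$\Z^2$ or $\R^2$ according to the context. Its \emph{back boundary} $\partial B$
consists of the points $(y,s)\in B$ with $y_1=x_1'$, $y_2=x_2'$ or $s=t'$.

\begin{prop}[Comparison on boxes]\label{prop:box}
If $F$ and $F'$ satisfy \eqref{eq:rec} at all sites $y$ with $x'+\be\le y\le x$,
then $\sup_B(F-F')\le\sup_{\partial B}(F-F')$.
\end{prop}

\begin{proof}
The right side of \eqref{eq:rec} is monotone in $F$ and commutes with the
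addition of constants. Apart from the value at time $t'$, it only involves the
sites $y-e_1$, $y-e_2$ and $y-\be$. The claim follows by induction on $y_1+y_2$.
\end{proof}

At sites with $\min(x_1,x_2)\le-N$ we have $H^{N+1}\le h=H^N$. The proposition
then gives $H^{N+1}\le H^N$ everywhere, as announced.

\subsection{Locality without bounded gaps}

Take $t'=0$ in \eqref{eq:rec} and iterate along the diagonal. Since
$m+h(x-m\be)\ge h(x)$, we get
\begin{equation}\label{eq:game}
H^N(x,t)=\min\Big\{h(x),\ \min_{m,s}\big[m+\max_{i=1,2}H^N(x-m\be-e_i,s)\big]\Big\}.
\end{equation}
The inner minimum is over the rings $(x-m\be,s)$ used by $H^N$, with $m\ge0$ and
$s\le t$.

A \emph{chain} from $(x,t)$ is built as follows. Set $x^0=x$ and $s_0=t$. At
step $j$, choose $m_j\ge0$, a ring $(x^{j-1}-m_j\be,s_j)\in W$ with
$s_j\le s_{j-1}$, and $i_j\in\{1,2\}$. Then set $x^j=x^{j-1}-m_j\be-e_{i_j}$.
The number $k\ge0$ of steps is the \emph{length} of the chain, and
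$m=\sum_jm_j$ is its \emph{cost}.

\begin{lem}\label{lem:chain}
For all $N,x,t$, there is a chain from $(x,t)$ such that
\begin{equation}\label{eq:chain}
H^N(x,t)\ge m+h(x^k)\ge m+h(x-m\be)-k .
\end{equation}
If $H^N(x,t)<H^{N_0}(x,t)$ for some $N_0<N$, it can be chosen with
$\min(x^k_1,x^k_2)\le-N_0$.
\end{lem}

\begin{proof}
The second inequality holds because $|x-m\be-x^k|\le k$. We prove the rest by
induction on $x_1+x_2$. If $H^N(x,t)=h(x)$, which is the case when
$\min(x_1,x_2)\le-N$, the empty chain works, and $H^{N_0}(x,t)=h(x)$ as well.
Otherwise, take as first step a ring $(y,s)$ that achieves the minimum in
\eqref{eq:game}, and continue from $(y-e_i,s)$ by induction. Either choice of
$i$ gives \eqref{eq:chain}.

Suppose that $H^N(x,t)<H^{N_0}(x,t)$. If $\min(y_1,y_2)\le-N_0$, every
continuation ends where required. If not, $(y,s)$ also appears in
\eqref{eq:game} for $H^{N_0}$. Then $H^N(y-e_i,s)<H^{N_0}(y-e_i,s)$ for some
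$i$, and we choose this $i$.
\end{proof}

Let $\mathcal E_L$ be the event that every chain from a point of
$[-L,L]^2\times[0,L]$ has length and cost satisfying $k<50\sqrt{L(m+L)}$.

\begin{prop}[Locality]\label{prop:local}
We have $\mathbb P(\mathcal E_L)\ge1-\exp(-L)$. On $\mathcal E_L$ the following
holds for every integer $R\ge1$ and every $h\in\cH$. If $n_h(m)\ge80\sqrt{Lm}$
for all $m\ge RL$, then $H^N=H^{100RL}$ on $[-L,L]^2\times[0,L]$ for all
$N\ge100RL$.
\end{prop}

\begin{proof}
Fix $x$ and $m$, and let $k=\lceil50\sqrt{L(m+L)}\rceil$. The rings of a chain
are at distinct sites. Hence the expected number of chains from $(x,L)$ of
length $k$ and cost at most $m$ is
\[
2^k\binom{m+k}{k}\frac{L^k}{k!}\le\Big(\frac{15L(m+k)}{k^2}\Big)^k
\le2^{-k}\le2^{-35(L+\sqrt m)}.
\]
A longer chain of cost $m$ begins with such a chain. Summing over $x$ and $m$
bounds $\mathbb P(\mathcal E_L^c)$ by $\exp(-L)$.

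Now let $|x|\le L$ and $t\le L$, and take the chain of Lemma \ref{lem:chain}. By
\eqref{eq:chain} and the Lipschitz property,
\[
h(x)\ge H^N(x,t)\ge h(x)+n_h(m)-2L-k .
\]
If $m\ge RL$, this gives $n_h(m)\le2L+k<73\sqrt{Lm}$, contrary to the
hypothesis. So $m<RL$ and $k<71RL$, and both coordinates of $x^k$ exceed
$-73RL$. The last part of Lemma \ref{lem:chain} therefore excludes
$H^N(x,t)<H^{100RL}(x,t)$.
\end{proof}

The square root in this statement cannot be improved.

\begin{prop}[Explosion]\label{prop:explosion}
For every $\beta>0$ there is $f\in\bar\cH$ with $n_f(r)=\min(r,\beta\sqrt r)$
such that, starting from its discretization, $H_L(0,t)=-\infty$ almost surely
for every $L$ and every $t>16\beta^2$.
\end{prop}

\begin{proof}
Let $f(x)=\phi((x_1+x_2)/2)$, where $\phi(z)=\min(0,z+\beta\sqrt{|z|})$ for
$z\le0$ and $\phi(z)=0$ for $z\ge0$. Split $[0,Lt]$ into $k$ windows of length
$\tau=Lt/k$. For each $(i_1,\dots,i_k)$, form the chain from $(0,Lt)$ whose
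$j$-th ring lies in the $j$-th latest window, with $m_j$ as small as possible.
The variables $\tau m_j$ are independent and dominated by standard exponentials.
By Chernoff's bound, all $2^k$ chains have cost at most $4k/\tau$, except with
probability $(8e^{-3})^k\to0$. On this event, $k$ applications of
\eqref{eq:game} with $N$ large give
\[
H(0,Lt)\le\max_{i_1,\dots,i_k}\,[m+h(x^k)]\le-\frac k2+\beta\sqrt{\frac{4k^2}t+\frac{Lk}2}.
\]
The right side tends to $-\infty$ as $k\to\infty$ when $t>16\beta^2$.
\end{proof}

\section{Comparison with planes}\label{sec:planes}

\subsection{An approximate maximum principle}

Our goal in this section is the following estimate.

\begin{prop}\label{prop:MP}
There is an absolute constant $C_0$ such that, for $L\ge2$ and
$\Lambda\ge\log L$, the following holds on an event $\mathcal G_{L,\Lambda}$ of
probability at least $1-\exp(-\Lambda)$. For every $h\in\cH$, every
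$\rho\in\T(L^{-2})$ and every box $B\subset\{0,\dots,L\}^2\times[0,L]$,
\[
\inf_{\partial B}(H^0-P_\rho)-C_0\Lambda\le H^0-P_\rho\le
\sup_{\partial B}(H^0-P_\rho)+C_0\Lambda\qquad\text{on }B.
\]
\end{prop}

It rests on the existence of almost flat solutions of the recursion.

\begin{lem}\label{lem:flat}
Let $\rho\in\T(L^{-2})$ and let $K\ge L^{100}$ be an integer with
$K\rho_2\in\Z$. On an extension of the probability space there is a process $S$
that satisfies \eqref{eq:rec} at all sites of $\{1,\dots,L\}^2$ and such that,
with probability at least $1-K^{-1/2}$,
\begin{equation}\label{eq:flat}
|S-P_\rho|\le11\log K\qquad\text{on }\{0,\dots,L\}^2\times[0,L].
\end{equation}
\end{lem}

We first deduce the proposition, and prove the lemma in the next two
subsections.

\begin{proof}[Proof of Proposition \ref{prop:MP}]
Take $K=L^6\lceil\exp(100\Lambda)\rceil$, so that $\log K=O(\Lambda)$. Let
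$\mathcal G_{L,\Lambda}$ be the set of $W$ such that, for each $\rho$ in the net
$\T(L^{-2})\cap L^{-6}\Z^2$, the event \eqref{eq:flat} has positive conditional
probability given $W$. Its complement has probability at most
$L^{12}K^{-1/2}\le\exp(-\Lambda)$. For $W\in\mathcal G_{L,\Lambda}$ and $\rho$
in the net, there is a solution $S$ of \eqref{eq:rec} obeying \eqref{eq:flat}.
Applying Proposition \ref{prop:box} to $H^0$ and $S$, in both orders, gives the
claim with error $22\log K$.

For general $\rho\in\T(L^{-2})$, round both coordinates down to a point of the
net. On $\T(L^{-2})$ we have
$0\le\partial_iv\le\sin^{-2}(\pi(\rho_1+\rho_2))\le L^4/4$. The rounding
therefore changes $P_\rho$ by at most $1$ on $B$.
\end{proof}

\subsection{A stationary process on a cylinder}

Set
\[
\nu=K(1-\rho_2),\qquad a=\frac{\sin(\pi\rho_1)}{\sin(\pi(\rho_1+\rho_2))},\qquad
\zeta_j=\exp\Big(\frac{\mathrm i\pi(2j-\nu-1)}K\Big),\quad1\le j\le\nu .
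\]
A \emph{row} is a function $b:\Z\to\Z$ with increments in $\{0,1\}$ and
$b(j+K)=b(j)+K-\nu$. It has $\nu$ \emph{flat steps} per period, meaning
positions $j$ with $b(j)=b(j-1)$. If $Y_1<\dots<Y_\nu$ are consecutive flat
steps, define
\[
\psi(b)=\prod_{k<k'}2\sin\frac{\pi(Y_{k'}-Y_k)}K
=\mathrm i^{-\nu(\nu-1)/2}\det\big(\zeta_j^{Y_k}\big)_{j,k},
\qquad \Sigma(b)=\sum_{j=1}^Kb(j).
\]
The equality is Vandermonde's formula. The product is positive and does not
depend on which $\nu$ consecutive flat steps are used.

Write $b\prec b'$ if $b(j)\le b'(j)\le b(j-1)+1$ for all $j$. This means that
$b'$ arises from $b$ by moving some flat steps one unit to the right, without
collisions. The number of steps moved per period is $\Sigma(b')-\Sigma(b)$. The
determinant vanishes when there is a collision, and the set $\{\zeta_j\}$ is
invariant under inversion. So multilinearity gives, for every $z>0$,
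\begin{equation}\label{eq:eigen}
\sum_{b':\,b\prec b'}z^{\Sigma(b')-\Sigma(b)}\psi(b')
=\sum_{b':\,b'\prec b}z^{\Sigma(b)-\Sigma(b')}\psi(b')=Z(z)\psi(b),
\end{equation}
where $Z(z)=\prod_j(1+z\zeta_j)$. Consider the coefficient of $z$. It shows that
the sum of $\psi(b')$ over the rows obtained by raising $b$ at one position per
period equals $\lambda\psi(b)$, and that the same holds for lowering, where
\begin{equation}\label{eq:lambda}
\lambda=\sum_j\zeta_j=\frac{\sin(\pi\rho_2)}{\sin(\pi/K)} .
\end{equation}

Let $\mathcal S$ be the set of height functions $S$ on the strip
$\{0,\dots,L\}\times\Z$ such that each $b_m=S(m,\cdot)$ is a row. Equivalently,
$S$ is a sequence of rows $b_0\prec\dots\prec b_L$. A \emph{move}
$S\to S'$ lowers $S$ by one on a diagonal segment and on its translates by
$K\Z e_2$, in such a way that $S'\in\mathcal S$. The argument of Section
\ref{sec:height} shows that a move is determined by the first site $y$ of its
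segment. The possible first sites, modulo $Ke_2$, are:
\begin{itemize}
\item the active sites in rows $1,\dots,L$; we give these moves rate $1$;
\item the sites of row $0$ at which $b_0$ can be lowered to a row $b_0'$; we
give these moves rate $a\psi(b_0')/\psi(b_0)$.
\end{itemize}
In the second case $S(y-e_2)=S(y)-1$ and $S(y+e_2)=S(y)$, which forces
$S(y+e_1)=S(y)$, so the segment continues as in \eqref{eq:segment}. Modulo
additive constants, we have defined a Markov chain on a finite set.

\begin{lem}\label{lem:stat}
The probability measure
$\mu(S)\propto\psi(b_0)\,a^{\Sigma(b_L)-\Sigma(b_0)}\,\psi(b_L)$ is stationary.
\end{lem}

\begin{proof}
Let $A(S)$ be the number of active sites per period in rows $1,\dots,L$. By
\eqref{eq:lambda}, the total rate of leaving $S$ is $A(S)+a\lambda$.

The symmetry $S\mapsto-S(Le_1-\cdot)$ shows that a move $\tilde S\to S$ is
determined by $S$ and the last site $y$ of its segment. The possible last sites
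are those in rows $0,\dots,L-1$ with $S(y+e_1)=S(y+e_2)=S(y)+1$, and those of
row $L$ at which $b_L$ can be raised. Let $A'(S)$ be the number of sites of the
first kind per period. Consider the ratio
\[
\mu(\tilde S)\,\mathrm{rate}(\tilde S\to S)/\mu(S).
\]
If the segment meets row $0$, the factor $\psi(\tilde b_0)/(a\psi(b_0))$ coming
from $\mu$ cancels the rate. So the ratio equals $1$ for last sites of the first
kind, and $a\psi(\tilde b_L)/\psi(b_L)$ for those in row $L$. The ratios thus
add up to $A'(S)+a\lambda$.

It remains to see that $A=A'$. For $1\le m\le L$, the function
$D=b_m-b_{m-1}$ is periodic with values in $\{0,1\}$. From $b_{m-1}\prec b_m$,
the site $(m,j)$ is active if and only if $D(j)=1$ and $D(j-1)=0$. Similarly,
$(m-1,j)$ is counted by $A'$ if and only if $D(j)=1$ and $D(j+1)=0$. These two
patterns occur equally often in a period.
\end{proof}

\subsection{Fluctuations}

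\begin{proof}[Proof of Lemma \ref{lem:flat}]
For a row $b$, let $\langle b\rangle$ be the mean of the periodic function
$b(j)-\rho_2j$. Start the chain from $\mu$, with the additive constant chosen so
that $\langle b_0(0)\rangle\in[0,1)$. Drive the moves with first site in
$\{1,\dots,L\}\times\{1,\dots,K\}$ by the clocks of $W$, and those with first
site in row $0$ by independent randomness. The proof of Lemma \ref{lem:rec}
applies unchanged, so \eqref{eq:rec} holds on $\{1,\dots,L\}^2$.

Fix $m\le L$ and $t\le L$. Up to the term $\langle b_0(0)\rangle$, the
difference $(S-P_\rho)((m,j),t)$ is the sum of
\begin{gather*}
X_1=b_m(j,t)-\rho_2j-\langle b_m(t)\rangle,\qquad
X_2=\langle b_m(t)\rangle-\langle b_0(t)\rangle-\rho_1m,\\
X_3=\langle b_0(t)\rangle-\langle b_0(0)\rangle+v(\rho)t .
\end{gather*}
By Lemma \ref{lem:stat}, the law of $X_1$ and $X_2$ can be computed under $\mu$.

\emph{The term $X_1$.} Summing out the other rows with \eqref{eq:eigen} shows
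that $b_m$, modulo constants, has law proportional to $\psi^2$. The vectors
$(K^{-1/2}\zeta_j^y)_{1\le y\le K}$ are orthonormal. Hence the flat steps form a
determinantal process with the projection kernel
$\mathcal K(y,y')=K^{-1}\sum_j\zeta_j^{y-y'}$. The number of points of such a
process in a given set is distributed as a sum of independent Bernoulli
variables \cite[Lemma 21 and Theorem 7]{HKPV}. For an arc $I$ of $\Z/K\Z$, its
mean is $(1-\rho_2)|I|$ and its variance is
\[
\sum_{y\in I,\,y'\notin I}|\mathcal K(y,y')|^2\le\sum_{1\le d\le K/2}\frac{2d}{(2d)^2}\le\log K .
\]
Here we used that $|\mathcal K|\le1/(2d)$ at cyclic distance $d$, and that at
most $2d$ pairs in the sum are at distance $d$. By Bernstein's inequality, a
deviation larger than $10\log K$ has probability at most $2K^{-11}$. A union
bound over arcs gives $\max_j|X_1|\le10\log K$, except with probability
$2K^{-9}$.

\emph{The term $X_2$.} By \eqref{eq:eigen}, the variable
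$\Sigma(b_m)-\Sigma(b_0)$ has generating function $z\mapsto(Z(az)/Z(a))^m$. Its
mean and variance are therefore
\[
m\sum_j\frac{a\zeta_j}{1+a\zeta_j}\qquad\text{and}\qquad
m\sum_j\frac{a\zeta_j}{(1+a\zeta_j)^2}.
\]
The arguments of the $\zeta_j$ are the midpoints of a partition of
$[-\theta_0,\theta_0]$ into intervals of length $2\pi/K$, where
$\theta_0=\pi(1-\rho_2)$. For $|\theta|\le\theta_0$,
\[
\frac{a}{|1+ae^{\mathrm i\theta}|^2}\le\frac1{4\cos^2(\theta/2)}\le\frac1{4\rho_2^2}\le\frac{L^4}4 .
\]
This gives $\Var X_2\le L^5/K$. It also shows that
$K^{-1}\sum_ja\zeta_j/(1+a\zeta_j)$ is within $L^4/K$ of
\[
\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\frac{ae^{\mathrm i\theta}}{1+ae^{\mathrm i\theta}}\,d\theta
=\frac1\pi\arg(1+ae^{\mathrm i\theta_0})=\rho_1 .
\]
The last equality holds because our choice of $a$ makes
$1+ae^{\mathrm i\theta_0}=e^{\mathrm i\pi\rho_1}\sin(\pi\rho_2)/\sin(\pi(\rho_1+\rho_2))$.
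Thus $|\mathbb EX_2|\le1$, and $|X_2|\le2$ except with probability $L^5/K$.

\emph{The term $X_3$.} Row $0$ moves at the constant total rate $a\lambda$, so
$\Sigma(b_0(0))-\Sigma(b_0(t))$ is a Poisson variable of mean $a\lambda t$. By
\eqref{eq:lambda},
\[
\frac{a\lambda}K=v(\rho)\,\frac{\pi/K}{\sin(\pi/K)} .
\]
Since $a$ and $v(\rho)$ are at most $L^2$ and $\lambda\le K$, we get
$|\mathbb EX_3|\le1$ and $\Var X_3\le L^3/K$. So $|X_3|\le2$ except with
probability $L^3/K$.

Finally, take a union bound over $m\le L$ and $t\in L^{-2}\Z\cap[0,L]$. The
total probability of failure is at most $12L^9/K\le K^{-1/2}$. Between two
consecutive times of the grid, $S$ is monotone and $P_\rho$ changes by at most
$1$. Therefore $|S-P_\rho|\le10\log K+6\le11\log K$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

\subsection{Approximate solutions}

In the quadrant, we will use nothing about the dynamics beyond the following
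property.

\begin{defi}
Let $0<T\le1$. A profile $U$ on $D=[0,1]^2\times[0,T]$ is an
\emph{$\eps$-solution} if, for every $\rho\in\T(\eps^6)$ and every box
$B\subset D$,
\begin{equation}\label{eq:MP}
\min_{\partial B}(U-P_\rho)-\eps^3\le U-P_\rho\le\max_{\partial B}(U-P_\rho)+\eps^3
\qquad\text{on }B.
\end{equation}
\end{defi}

\begin{lem}\label{lem:approx}
There is an absolute constant $C_1$ such that the following holds on
$\mathcal G_{L,\Lambda}$, with $\eps^3=C_1\Lambda/L$. For every $h\in\cH$ there
is an $\eps$-solution $U$ on $[0,1]^2\times[0,1]$ such that $|U-H^0_L|\le1/L$,
and $U(x,t)=h_L(x)$ whenever $x_1x_2t=0$.
\end{lem}

\begin{proof}
Interpolate $H^0$ linearly in time between $0$ and the successive ring times of
$\{1,\dots,L\}^2$ in $[0,L]$, and keep it constant after the last one. This
changes it by at most $1$. Rescaling gives a profile $U$ with the stated
boundary values. Given a real box and a point in it, round the spatial
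coordinates of the point and of the corners down to $L^{-1}\Z$. The function
$U-P_\rho$ is $2$-Lipschitz in space, so Proposition \ref{prop:MP} yields
\eqref{eq:MP} with error $(C_0\Lambda+O(1))/L$. For $C_1$ large this is at most
$\eps^3$, and moreover $\eps^6\ge L^{-2}$.
\end{proof}

\begin{prop}\label{prop:doubling}
Let $0<\eps\le1/10$, let $U$ be an $\eps$-solution on $D=[0,1]^2\times[0,T]$,
and let $w$ be a profile on $Q\times[0,\infty)$.
\begin{itemize}
\item[(a)] Suppose that $w$ is a supersolution, and that $w(x,s)\ge U(x,0)$
whenever $x\in[0,1]^2$, $\sqrt s\le\sqrt T+3\sqrt\eps$ and $x_1x_2s=0$. Then
$U\le w+23\eps$ on $D$.
\item[(b)] Suppose that $w$ is a subsolution, and that $U(x,t)\ge w(x,0)$
whenever $(x,t)\in D$ and $x_1x_2t=0$. Then $U\ge w-23\eps$ on $D$.
\end{itemize}
\end{prop}

The proof is given in the Appendix.

\subsection{Viscosity solution in the quadrant}

\begin{proof}[Proof of Theorem \ref{th:quadrant}]
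\emph{Existence.} We obtain the solution as a limit of the dynamics, in the
manner of \cite{BS}. First, the function $U$ of Lemma \ref{lem:approx}
satisfies, when $\eps\le1/10$,
\begin{equation}\label{eq:holder}
0\le U(x,t)-U(x,t+s)\le2\sqrt s+23\eps .
\end{equation}
To see this, extend $U(\cdot,t)$ to $Q$ by truncating the coordinates at $1$.
For $0<\theta\le1$ let
\[
w(x,s)=(1-\theta)U(x,t)+\theta U(0,0)-s/\theta .
\]
Its slopes lie in $(1-\theta)\overline\T$, so it is a subsolution by
\eqref{eq:v1}. Proposition \ref{prop:doubling}(b), applied to $U(\cdot,t+\cdot)$,
gives $U(x,t)-U(x,t+s)\le\theta+s/\theta+23\eps$. Now take $\theta=\sqrt s$.

Start the dynamics at scale $L$ from the discretization of $f$. Fix a
realization $W$ that belongs to $\mathcal G_{L,2\log L}$ for all large $L$;
almost every $W$ does. For each integer $J$, apply Lemma \ref{lem:approx} and
\eqref{eq:holder} at scale $JL$. They show that $H^0_L$ is asymptotically
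equicontinuous on $[0,J]^3$. A subsequence thus converges locally uniformly to a
profile $u^0$ with the required boundary values. In the limit, $u^0$ satisfies
\eqref{eq:MP} \emph{with no error term}, for all boxes and all
$\rho\in\T^\circ$.

Suppose that $u^0-\varphi$ has an interior local maximum at $(\bar x,\bar t)$.
Write $p=\nabla\varphi$ and $\sigma=-\partial_t\varphi\ge0$ at this point, and
assume that $\sigma<v_*(p)$. Then $p_1,p_2>0$. For small $\theta>0$, the slope
$\rho=p-\theta\be$ is in $\T^\circ$ and has $v(\rho)>\sigma$. For $\xi\ge0$ and
$\tau\ge0$,
\begin{multline*}
(u^0-P_\rho)(\bar x-\xi,\bar t-\tau)-(u^0-P_\rho)(\bar x,\bar t)\\
\le-\theta(\xi_1+\xi_2)-(v(\rho)-\sigma)\tau+o(|\xi|+\tau).
\end{multline*}
This contradicts the maximum principle on a small cube with upper corner
$(\bar x,\bar t)$. At a local minimum with $\sigma>v^*(p)$ we have $p\in\T$, and
$\rho=p+\theta\be$ gives the symmetric contradiction. So $u^0$ is a solution.

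\emph{Uniqueness.} For $J\ge T>0$, the function $u^0(J\cdot,J\cdot)/J$ is an
$\eps$-solution for every $\eps$. Letting $\eps\to0$ in Proposition
\ref{prop:doubling} gives two comparison statements on $[0,J]^2\times[0,T]$:
\begin{itemize}
\item[(C1)] $w\ge u^0$ if $w$ is a supersolution with $w(x,s)\ge f(x)$ for
$x\in[0,J]^2$, $s\le2T$ and $x_1x_2s=0$;
\item[(C2)] $w\le u^0$ if $w$ is a subsolution with $w(\cdot,0)\le f$ on
$[0,J]^2$.
\end{itemize}
In particular the solution is unique, and its restriction to $[0,J]^3$ depends
only on the restriction of $f$ to $[0,J]^2$.

\emph{Error estimate.} Let $\eps=\delta/24$ and $\Lambda=\eps^3L/C_1$. If $C$ is
large, then $\Lambda\ge\log L$. On $\mathcal G_{L,\Lambda}$, apply Proposition
\ref{prop:doubling} to the function $U$ of Lemma \ref{lem:approx} and to
$w=u^0\pm\sup_{[0,1]^2}|h_L-f|$. Since $23\eps+1/L\le\delta$, the theorem
follows.
\end{proof}

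\subsection{The whole plane, uniqueness and conclusion}

For an integer $R\ge1$, let $u^R[f]$ be the solution of Theorem
\ref{th:quadrant} in the translated quadrant $Q-R\be$. For the discretizations
of $f$, that theorem shows, after translation and scaling, that
$H_L^{RL}\to u^R[f]$ locally uniformly in probability. In particular $u^R[f]$ is
non-increasing in $R$. If $n_f(r)\ge100\sqrt r$ for all $r\ge R_0$, with $R_0$ a
positive integer, then Proposition \ref{prop:local} applies to the
discretizations and gives
\begin{equation}\label{eq:stab}
u^R[f]=u^{100R_0}[f]\quad\text{on }[-1,1]^2\times[0,1],\qquad\text{for all }R\ge100R_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Existence.} If $f$ is tempered, so is $f(J\cdot)/J$ for every integer $J$.
By \eqref{eq:stab} and scaling, on each compact set $u^R[f]$ does not depend on
$R$ once $R$ is large. The limit $u$ is therefore a solution with
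$u(\cdot,0)=f$.

To check that $u$ is tempered, let $r\ge t$ be positive integers. Apply
\eqref{eq:chain} at the point $(-rL\be,tL)$, on the translate of
$\mathcal E_{tL}$ centered at $-rL\be$, and let $L\to\infty$. This gives
\[
r+u(-r\be,t)-f(0)\ge\inf_{r'\ge r}\big[n_f(r')-50\sqrt{tr'}\,\big].
\]
For large $r$ the right side is at least $n_f(r)/2$, and the left side is at
most $n_{u(\cdot,t)}(r)$. Non-integer $r$ and $t$ follow by monotonicity.

\emph{Uniqueness.} Let $w$ be a tempered solution with $w(\cdot,0)=f$. By
scaling, it suffices to prove that $w=u$ on $[-1,1]^2\times[0,1]$. By (C2) we
have $w\le u^R[f]$ for all $R$, so $w\le u$. For the converse, set
$c_R=R+w(-R\be,2)$ and
\[
f^R(x)=\min\Big\{f(x),\ \max\big\{w(x,2),\ c_R+\min(x_1,x_2)\big\}\Big\}.
\]
Then $f^R\in\bar\cH$ and $w(\cdot,2)\le f^R\le f$. On the boundary of $Q-R\be$
we have $f^R=w(\cdot,2)$. Hence (C1) gives $w\ge u^R[f^R]$ on
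$[-R,1]^2\times[0,1]$.

Both $n_f(r)$ and $n_{f^R}(r)$ are at least $r-f(0)+w(-r\be,2)$. Since
$w(\cdot,2)$ is tempered, \eqref{eq:stab} applies to $f$ and to all the $f^R$
with the same $R_0$. For the same reason $c_R\to\infty$, so $f^R=f$ on
$[-100R_0,1]^2$ when $R$ is large. For such $R$, on $[-1,1]^2\times[0,1]$,
\[
w\ge u^R[f^R]=u^{100R_0}[f^R]=u^{100R_0}[f]=u .
\]

\emph{Error estimate.} Replacing $L$ by $\lceil R\rceil L$ and modifying
$\omega$ accordingly, we may assume that $R=1$. Choose an integer $R_0\ge1$ with
$\omega\ge100$ on $[R_0,\infty)$. On $[-1,1]^2\times[0,1]$ we have
$u=u^{100R_0}[f]$ by \eqref{eq:stab}. On the same set, Proposition
\ref{prop:local} gives $H_L=H_L^{100R_0L}$ on the event $\mathcal E_L$, for all
$h$ with $h_L\in\mathcal F_\omega$. Now apply Theorem \ref{th:quadrant} in the
quadrant with corner $-100R_0L\be$, at scale $(100R_0+1)L$ and with precision
$\delta/(100R_0+1)$. This yields \eqref{eq:main} with $R'=100R_0$. The
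probability of failure is at most $\exp(-L)+\exp(-c'\delta^3L)$ for some
$c'=c'(R_0)>0$, which is at most $\exp(-c\delta^3L)$ for suitable $c$ and $C$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:doubling}}

We treat both parts together. Upper signs refer to (a) and lower signs to (b).
Put $\eta=6\eps$ and $T'=(\sqrt T+3\sqrt\eps)^2$. On
$D\times([0,2]^2\times[0,T'])$ define
\begin{multline*}
\Psi(x,t,y,s)=\pm\big(U(x,t)-w(y,s)\big)\\
-\frac{\|x-y\|^2+(\sqrt t-\sqrt s)^2}{2\eps}-\eta(x_1+x_2+\sqrt t).
\end{multline*}
Let $M$ be the maximum of $\Psi$, attained at $(\bar x,\bar t,\bar y,\bar s)$,
and write $\bar r=\sqrt{\bar t}$ and $\bar q=\sqrt{\bar s}$. On $D$ we have
$\pm(U-w)\le M+3\eta$, so it suffices to prove $M\le5\eps$. Assume that
$M>5\eps$.

We first locate the maximum. Comparing $\bar y$ with $y=\bar x$ and using that
$w$ is $1$-Lipschitz gives $\|\bar x-\bar y\|\le2\eps$. By monotonicity in time,
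\begin{equation}\label{eq:G}
M+\frac{(\bar r-\bar q)^2}{2\eps}\le G+2\eps,\qquad
G:=\begin{cases}U(\bar x,0)-w(\bar x,\bar s)&\text{in (a)},\\
w(\bar x,0)-U(\bar x,\bar t)&\text{in (b)}.\end{cases}
\end{equation}
Projecting $\bar x$ on the nearest axis and using the boundary hypothesis, we
find $G\le\min(\bar x_1,\bar x_2)\le1$. Therefore $\bar x_1,\bar x_2>3\eps$,
$\bar y\in(0,2)^2$ and $|\bar r-\bar q|\le2\sqrt\eps$. In particular
$\bar s<T'$. Since $G>0$, the hypothesis at time zero also gives $\bar s>0$ in
(a) and $\bar t>0$ in (b).

Let $p=\pm(\bar x-\bar y)/\eps$. Maximality in $y$ implies $p\in\overline\T$. If
$\bar s>0$, the viscosity inequality for $w$ at $(\bar y,\bar s)$ reads
\begin{equation}\label{eq:visc}
\sigma\le v^*(p)\ \text{ in (a)},\qquad\sigma\ge v_*(p)\ \text{ in (b)},\qquad
\text{where }\sigma=\pm\frac{\bar q-\bar r}{2\eps\bar q}.
\end{equation}
Next, let $(x,t)\in D$ with $x=\bar x-\xi$ and $\sqrt t=\bar r-\tau$, where
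$\xi\ge0$ and $\tau\ge0$. Maximality in $(x,t)$ gives
\begin{multline}\label{eq:max}
\pm\big[U(x,t)-U(\bar x,\bar t)+p\cdot\xi\big]\\
\le\frac{(\bar q-\bar r)\tau}\eps+\frac{\|\xi\|^2+\tau^2}{2\eps}-\eta(\xi_1+\xi_2+\tau).
\end{multline}

\begin{lem}\label{lem:slope}
We have $\bar r>0$ and $\bar q\le2\bar r$, and in case {\rm(a)} also
$\bar r\ge\eps^2$. The slope $\rho=p\pm\frac\eta2\be$ belongs to $\T(3\eps)$, and
\[
\pm\big(v(\rho)-\sigma'\big)\ge0,\qquad\text{where }\sigma'=\pm\frac{\bar q-\bar r}{2\eps\bar r}.
\]
\end{lem}

We conclude the proof assuming this lemma. Let $V=\pm(U-P_\rho)$. Since
$\bar t-t=2\bar r\tau-\tau^2$, we have
\[
\frac{(\bar q-\bar r)\tau}\eps+\frac{\tau^2}{2\eps}
=\pm\sigma'(\bar t-t)+\frac{\bar q}{\bar r}\,\frac{\tau^2}{2\eps}.
\]
So \eqref{eq:max} and the lemma give, for $\xi_1,\xi_2,\tau\le\eps^2$,
\begin{equation}\label{eq:gain}
\begin{split}
V(x,t)-V(\bar x,\bar t)&\le\frac{\|\xi\|^2+2\tau^2}{2\eps}-\frac\eta2(\xi_1+\xi_2)-\eta\tau\\
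&\le-2\eps(\xi_1+\xi_2+\tau).
\end{split}
\end{equation}
Let $B\subset D$ be the box given by $0\le\xi_1,\xi_2\le\eps^2$ and
$0\le\tau\le\min(\eps^2,\bar r)$. We claim that
$V\le V(\bar x,\bar t)-2\eps^3$ on $\partial B$. This follows from
\eqref{eq:gain}, except on the face $t=0$ when $\bar r<\eps^2$. That can only
happen in case (b). There, the boundary hypothesis and \eqref{eq:G} give
\[
U(x,0)\ge w(\bar x,0)-\eps^2\ge U(\bar x,\bar t)+3\eps-\eps^2 .
\]
Moreover $v(\rho)\bar t\le\eps^3$ by \eqref{eq:v1}. Hence
$V(x,0)-V(\bar x,\bar t)\le-3\eps+\eps^2+\eps^3\le-2\eps^3$, and the claim holds
on this face too. As $\rho\in\T(\eps^6)$, the claim contradicts \eqref{eq:MP}.
Thus $M\le5\eps$.\qed

\begin{proof}[Proof of Lemma \ref{lem:slope}]
\emph{Case} (a). In \eqref{eq:max} take $\tau=0$ and $\xi=\ell\be$, and let
$\ell\downarrow0$. Since $U(x,\bar t)-U(\bar x,\bar t)\ge-\ell$, we get
$p_1+p_2\le1-2\eta$. So $\rho\in\T(3\eps)$. By \eqref{eq:visc} and
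\eqref{eq:v1}, $\sigma\le v(p)\le1/(12\eps)$. This says that
$\bar q-\bar r\le\bar q/6$, whence $\bar r>0$ and $\bar q\le2\bar r$.

Now take $\xi=0$ in \eqref{eq:max} and let $\tau\downarrow0$. The left side is
non-negative, so $\bar q-\bar r\ge\eta\eps$. It follows that
$\bar r\ge\bar q-\bar r\ge\eps^2$ and that $\sigma>0$. Hence $v(p)>0$ and
$p\in\T^\circ$. By \eqref{eq:v2},
\[
\frac1{v(\rho)}\le\frac1{v(p)}-\pi^2\eta\le\frac1\sigma-2\eps=\frac1{\sigma'} .
\]

\emph{Case} (b). We already know that $\bar r>0$. In \eqref{eq:max} take
$\tau=0$ and $\xi=\ell e_i$, and let $\ell\downarrow0$. Since
$U(x,\bar t)\le U(\bar x,\bar t)$, we get $p_i\ge\eta$ for $i=1,2$. So
$\rho\in\T(3\eps)$ and $1-\rho_1-\rho_2\ge\eta$. If $\bar s=0$, then
$\sigma'=1/(2\eps)\ge1/\eta\ge v(\rho)$ by \eqref{eq:v1}. If $\bar s>0$, then
\eqref{eq:visc} shows that $v_*(p)$ is finite, so $p\in\T^\circ$. It also shows
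that $\sigma\ge v(p)>0$, so $\bar q<\bar r$. By \eqref{eq:v2},
\[
\frac1{v(\rho)}\ge\frac1{v(p)}+\pi^2\eta\ge\frac1\sigma+2\eps=\frac1{\sigma'} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} S. N. Armstrong, P. Cardaliaguet and P. E. Souganidis,
\emph{Error estimates and convergence rates for the stochastic homogenization of
Hamilton-Jacobi equations}, J. Amer. Math. Soc. 27 (2014).

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation
schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).

\bibitem{BF} A. Borodin and P. L. Ferrari, \emph{Anisotropic growth of random
surfaces in $2+1$ dimensions}, Comm. Math. Phys. 325 (2014).

\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence
in homogenization of Hamilton-Jacobi equations}, Indiana Univ. Math. J. 50
(2001).

\bibitem{CF} S. Chhita and P. L. Ferrari, \emph{A combinatorial identity for the
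speed of growth in an anisotropic KPZ model}, arXiv:1508.01665.

\bibitem{CFT} S. Chhita, P. L. Ferrari and F. L. Toninelli, \emph{Speed and
fluctuations for some driven dimer models}, arXiv:1705.07641.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Two approximations of
solutions of Hamilton-Jacobi equations}, Math. Comp. 43 (1984).

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag,
\emph{Determinantal processes and independence}, Probab. Surv. 3 (2006).

\bibitem{I} H. Ishii, \emph{Hamilton-Jacobi equations with discontinuous
Hamiltonians on arbitrary open sets}, Bull. Fac. Sci. Engrg. Chuo Univ. 28
(1985).

\bibitem{LeT} M. Legras and F. L. Toninelli, \emph{Hydrodynamic limit and
viscosity solutions for a 2D growth process in the anisotropic KPZ class},
arXiv:1704.06581.

\bibitem{L} V. Lerouvillois, \emph{Hydrodynamic limit of a $(2+1)$-dimensional
crystal growth model in the anisotropic KPZ class}, arXiv:1910.01015.

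\bibitem{LT} V. Lerouvillois and F. L. Toninelli, \emph{Hydrodynamic limit for a
2D interlaced particle process}, arXiv:2003.08161.

\bibitem{MOW} A. P. Metcalfe, N. O'Connell and J. Warren, \emph{Interlaced
processes on the circle}, arXiv:0804.3142.

\bibitem{R} F. Rezakhanlou, \emph{Continuum limit for some growth models II},
Ann. Probab. 29 (2001).

\bibitem{S} T. Sepp\"al\"ainen, \emph{A microscopic model for the Burgers
equation and longest increasing subsequences}, Electron. J. Probab. 1 (1996).

\bibitem{T} F. L. Toninelli, \emph{A $(2+1)$-dimensional growth process with
explicit stationary measures}, Ann. Probab. 45 (2017).

\bibitem{Z} X. Zhang, \emph{Domino shuffling height process and its hydrodynamic
limit}, preprint (2018).

\end{thebibliography}

\end{document}
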